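# IDENTIFICATION AND MINIMAX ESTIMATION OF THE SPECTRAL MEASURE WITH ARBITRARY MARGINAL DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Suppose that we observe independent copies of a $d$-variate random vector whose copula is attracted to an extreme-value copula with spectral measure $\Phi$. The marginals are arbitrary, so that counts and rounded measurements are allowed. We give a necessary and sufficient condition on the marginals for $\Phi$ to be identifiable. We construct an estimator that satisfies the moment constraints, requires no choice of threshold and is strongly consistent whenever a consistent estimator exists. Its risk and the minimax risk are bounded in terms of one explicit function of the marginals. The answers turn out to be arithmetic. Poisson marginals identify $\Phi$ if and only if their means are distinct. Geometric marginals do so under a condition of rational independence, and for badly approximable parameters the minimax rate is $(\log n)^{-1/(d-1)}$. For rounded data we prove a zero–one law: for almost every grid, $\Phi$ is identifiable if and only if an integral of reciprocal hazard rates diverges. Rounded normal marginals pass this test in dimension two and fail it in every higher dimension.

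**1. Introduction.** Let $F$ be a $d$-variate distribution function with marginals $F_1,\dots,F_d$ and with a copula in the domain of attraction of an extreme-value copula. The tail dependence is then described by the spectral measure $\Phi$ of de Haan and Resnick (1977). For $d=2$, rank-based estimation of $\Phi$ goes back to Einmahl, de Haan and Piterbarg (2001). Einmahl and Segers (2009) constructed an asymptotically normal estimator that is itself a spectral measure. For general $d$, concentration bounds are given in Clémençon et al. (2023). For the equivalent stable tail dependence function, see Drees and Huang (1998) on optimal rates and Bücher et al. (2026) on high dimensions.

This theory makes one assumption on the marginals: continuity. The assumption fails for counts, for durations in days and for measurements recorded with fixed precision. Even the insurance claims analyzed in Einmahl and Segers (2009) contain many ties [Bücher and Kojadinovic (2014)]. When the tails are light, the effect of ties does not fade at high levels. Poisson and geometric maxima have no nondegenerate limit law [Anderson (1970)], and $F$ determines its copula only on a grid that remains coarse however far one goes into the tail. Breaking ties at random can change the spectral measure (Remark 2.1). It is therefore not clear that $\Phi$ can be recovered at all.

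The closest earlier work is Feidt, Genest and Nešlehová (2010). They show that for discontinuous variables, convergence of joint maxima amounts to convergence of the marginal maxima and of a compatible copula. For a fixed distribution this does not cover the marginals just mentioned. Aka, Kratz and Naveau (2025) introduce and fit multivariate discrete generalized Pareto models. Identifiability of a finite-dimensional copula parameter under arbitrary marginals is studied in Nasri and Rémillard (2023). As far as we know, neither identifiability nor optimal nonparametric estimation of $\Phi$ has been treated for general marginals.

In this paper we make no assumption on the marginals. The starting point is that tail copulas are homogeneous. Hence only the *directions* of the grid points matter, and directions found at very different levels can be combined. We obtain three groups of results, in every dimension.

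First, $\Phi$ is identifiable if and only if these directions are asymptotically dense, and in that case one threshold-free estimator, itself a spectral measure, is strongly consistent (Theorem 4.1). Even when $\Phi$ is not identifiable, the link between the marginal tails and the joint tail of $F$ can be estimated consistently (Theorem 3.2).

Second, we bound the minimax risk from both sides, with constants that do not depend on the marginals (Theorem 4.2). The bounds agree up to constants for regular logarithmic rates, and up to a logarithmic factor when the grid is fine enough for the classical rate. For intermediate polynomial rates a gap remains.

Third, we decide identifiability for Poisson and negative binomial marginals (Theorem 5.1) and for almost every rounding of smooth marginals (Theorem 5.2), and we derive rates. Rounding light-tailed data to a fixed precision turns the polynomial rate of the continuous theory into a logarithmic or doubly logarithmic one, or makes consistent estimation impossible.

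Section 2 sets up the model. The estimators and the general theorems are given in Sections 3 and 4, and Section 5 treats counts and rounded data. The proofs are collected in Sections 6–8.

**2. Spectral measures and attained levels.** Let $d\ge2$, let the copula $C$ be the distribution function of $(U_1,\dots,U_d)$, and put $X_j=F_j^{-1}(1-U_j)$. By Sklar's theorem, every distribution function $F$ is that of such a vector $X$. For rounded data, $C$ can be taken to be the survival copula of the unrounded vector.

Throughout, $J$ denotes a subset of $\{1,\dots,d\}$ with at least two elements, and $C_J$ is the corresponding marginal of $C$. The largest and smallest coordinates of a vector $x$ are $x_\vee$ and $x_\wedge$. With $\bar F_j=1-F_j$ we have $\{X_j>y\}=\{U_j<\bar F_j(y)\}$, so that

$$
\Pr[X_j>y_j,\ j\in J]=C_J\bigl((\bar F_j(y_j))_{j\in J}\bigr). \tag{2.1}
$$

Our standing assumption is the domain-of-attraction condition: for every $J$, the *tail copula*

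$$
R_J(x)=\lim_{t\downarrow0}t^{-1}C_J(tx),\qquad x\in[0,\infty)^J, \tag{2.2}
$$

exists. There is then a unique finite measure $\Phi$ on the simplex $\{w\in[0,1]^d:\sum_jw_j=1\}$, the *spectral measure*, such that

$$
R_J(x)=\int\min_{j\in J}(w_jx_j)\,\Phi(dw),\qquad \int w_j\,\Phi(dw)=1,\quad j=1,\dots,d. \tag{2.3}
$$

Every measure satisfying these $d$ moment constraints occurs; see Beirlant et al. (2004), Chapter 8. The spectral measure for another norm is the image of $\|w\|\Phi(dw)$ under $w\mapsto w/\|w\|$, so nothing is lost by working on the simplex.

The function $R_J$ is homogeneous of degree one. It is nondecreasing and 1-Lipschitz in each variable, and $0\le R_J(x)\le x_\wedge$. Put $S_J=\{x\in(0,1]^J:x_\vee=1\}$. The distance

$$
\|\Phi-\Phi'\|=\max_J\sup_{x\in S_J}|R_J(x)-R'_J(x)|
$$

metrizes weak convergence on the compact set of spectral measures. By equicontinuity, the bias function

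$$
b(t)=\sup_{0<s\le t\wedge1}\ \max_J\sup_{x\in[0,1]^J}|s^{-1}C_J(sx)-R_J(x)|
$$

decreases to zero as $t\downarrow0$.

Define the sets of *attained levels*

$$
L_j=\{\bar F_j(y):y\in\mathbb R\}\setminus\{0\},\qquad L_J=\prod_{j\in J}L_j .
$$

By (2.1), two copulas that agree on $L_1\times\dots\times L_d$ give the same law to $X$. To compare directions of vectors with positive coordinates we use Hilbert's projective metric $h$ and a weighted version $\delta$:

$$
h(x,u)=\log\max_{i,j}\frac{u_ix_j}{u_jx_i},\qquad \delta(x,u)=x_\wedge\bigl(e^{h(x,u)}-1\bigr).
$$

If $x\in S_J$ and $h=h(x,u)$, then $e^{-h}x\le u/u_\vee\le e^hx$, because both vectors have maximum one. By monotonicity and homogeneity,

$$
|R_J(u/u_\vee)-R_J(x)|\le\delta(x,u). \tag{2.4}
$$

The following condition involves the marginals only.

**Condition (D).** For all $x\in(0,\infty)^d$ and $\varepsilon>0$ there is $u\in L_1\times\dots\times L_d$ with $u_\vee\le\varepsilon$ and $h(x,u)\le\varepsilon$.

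Condition (D) clearly holds if all marginals but one are continuous and the remaining one satisfies $\inf L_j=0$. We will see that it can also hold when all marginals are very coarse.

REMARK 2.1. Random tie-breaking replaces $U_j$ by a variable $U_j^*$ drawn uniformly from $[\bar F_j(X_j),\bar F_j(X_j-)]$, independently over $j$ given $X$. If $F_1$ is Poisson or negative binomial, the ratio of these endpoints for $j=1$ is bounded away from one. The conditional law of $U_1^*/U_2^*$ given $U_2^*\le t$ then cannot concentrate at a point. So if $C$ is the comonotone copula, $U^*$ does not have spectral measure $\Phi$, whether or not (D) holds.

**3. Tail copula estimators without a threshold.** Let $(X_{i1},\dots,X_{id})$, $i=1,\dots,n$, be independent copies of $X$, with $n\ge3$. Put

$$
\epsilon_n=2\sqrt{(d+2)(\log n)/n}.
$$

Fix $J$. For $y\in\mathbb R^J$, define

$$
\hat u_j=\frac1n\sum_{i=1}^n\mathbf 1(X_{ij}>y_j),\quad j\in J,\qquad
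\hat p=\frac1n\sum_{i=1}^n\mathbf 1(X_{ij}>y_j\text{ for all }j\in J).
$$

No ties are broken here. Given the sample, $\hat u$ determines $\hat p$. List the finitely many vectors $\hat u$ with $\hat u_\wedge>0$ and $\hat u_\vee\ge\epsilon_n^2$ as $\hat u^1,\dots,\hat u^N$, in nondecreasing order of $\hat u_\vee$, and lexicographically when the maxima are equal.

Given $x\in S_J$, let $I_r$ be the closed interval with center $\hat p^r/\hat u^r_\vee$ and half-length

$$
\sigma_r=\delta(x,\hat u^r)+3(d+1)\epsilon_n/\sqrt{\hat u^r_\vee}.
$$

Start from $B_0=[0,x_\wedge]$. Let $B_r=B_{r-1}\cap I_r$ if this set is not empty. Otherwise let $B_r$ consist of the point of $B_{r-1}$ nearest to $I_r$. The estimator $\tilde R_J(x)$ is the midpoint of $B_N$.

This rule is a variant of the intersection of confidence intervals of Goldenshluger and Nemirovski (1997), which is related to the method of Lepski (1990). For adaptation of this kind in tail index estimation, see Boucheron and Thomas (2015).

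THEOREM 3.1. *For arbitrary marginals and every $C$ satisfying (2.2), the following holds with probability at least $1-2n^{-2}$. For all $J$ and all $x\in S_J$,*

$$
|\tilde R_J(x)-R_J(x)|\le x_\wedge\wedge\inf_{u\in L_J}\Bigl\{2\delta(x,u)+\frac{12(d+6)\epsilon_n}{\sqrt{u_\vee}}+4b(8u_\vee)\Bigr\}. \tag{3.1}
$$

The three terms are the error in direction, the sampling error and the bias. The estimator balances them without knowledge of $b$ or of the marginals.

Extend $\tilde R_J$ by homogeneity, with value zero when a coordinate vanishes. Estimate the stable tail dependence function by

$$
\tilde l_n(u)=\sum_{j=1}^du_j+\sum_J(-1)^{|J|+1}\tilde R_J(u_J).
$$

The next result does not require (D). It shows that estimating the upper tail of $F$ reduces to estimating the marginal tails, just as in the continuous case.

THEOREM 3.2. *For arbitrary marginals and every $C$ satisfying (2.2), almost surely,*

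$$
\lim_{t\downarrow0}\ \limsup_{n\to\infty}\ \sup_{y:\,0<1-F(y)\le t}\Bigl|\frac{\tilde l_n(\bar F_1(y_1),\dots,\bar F_d(y_d))}{1-F(y)}-1\Bigr|=0 .
$$

**4. Identification and estimation of the spectral measure.** Following Einmahl and Segers (2009), we want an estimator that satisfies the moment constraints. Consider the measures $\Phi'$ that satisfy them and are supported by the points of the simplex in $n^{-1}\mathbb Z^d$. Let $\hat\Phi_n$ be one that minimizes

$$
\max_J\ \max_{x\in S_J\cap n^{-1}\mathbb Z^J}|R'_J(x)-\tilde R_J(x)|,
$$

where $R'_J$ is given by (2.3). This is a linear program, of size polynomial in $n$ for fixed $d$. We take its lexicographically smallest solution.

Theorems 4.1 and 4.2 are our main general results.

THEOREM 4.1. *For any marginals $F_1,\dots,F_d$, the following are equivalent.*

(i) *Condition (D) holds.*

(ii) *Any two copulas that satisfy (2.2) and give the same law to $X$ have the same spectral measure.*

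(iii) *Some sequence of estimators, possibly depending on the marginals, converges to $\Phi$ in probability for every $C$ satisfying (2.2).*

(iv) *For every $C$ satisfying (2.2), $\|\hat\Phi_n-\Phi\|\to0$ almost surely.*

To discuss rates, fix $\rho,K>0$. Let $\mathcal C$ be the class of copulas satisfying (2.2) with $b(t)\le Kt^\rho$ for $0<t\le1/d$. For given marginals, the minimax risks are

$$
M_n(J,x)=\inf_{\check R}\sup_{C\in\mathcal C}E|\check R-R_J(x)|,\qquad
M_n=\inf_{\check\Phi}\sup_{C\in\mathcal C}E\|\check\Phi-\Phi\|.
$$

The estimators in these infima may depend on $\rho$, $K$ and the marginals. For $\tau\in[0,1]$ and $x\in S_J$, define the *resolution* of the marginals by

$$
\begin{aligned}
\Delta_J(x;\tau)&=x_\wedge\wedge\inf\{\delta(x,u)+u_\vee^\rho:\ u\in L_J,\ u_\vee\ge\tau\},\\
\Delta(\tau)&=\max_J\sup_{x\in S_J}\Delta_J(x;\tau).
\end{aligned}
$$

THEOREM 4.2. *There are constants $c,c'>0$, depending only on $d$, $\rho$ and $K$, such that for all marginals and all $n\ge3$,*

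$$
\begin{aligned}
c\bigl\{\Delta(1/n)+n^{-\rho/(2\rho+1)}\bigr\}\le M_n&\le\sup_{C\in\mathcal C}E\|\hat\Phi_n-\Phi\|\\
&\le c'\inf_{1\le k\le n}\Bigl\{\Delta(k/n)+\sqrt{\frac{\log n}k}\Bigr\},
\end{aligned}\tag{4.1}
$$

*and, for all $J$ and $x\in S_J$,*

$$
\begin{aligned}
c\bigl\{\Delta_J(x;1/n)+x_\wedge n^{-\rho/(2\rho+1)}\bigr\}\le M_n(J,x)&\le\sup_{C\in\mathcal C}E|\tilde R_J(x)-R_J(x)|\\
&\le c'\inf_{1\le k\le n}\Bigl\{\Delta_J(x;k/n)+\sqrt{\frac{\log n}k}\Bigr\}.
\end{aligned}\tag{4.2}
$$

*If $\Delta_J(x;0)>0$, there are two copulas in $\mathcal C$ that give the same law to $X$ and whose values of $R_J(x)$ differ by at least $c\Delta_J(x;0)$.*

We write $\lesssim$ for an inequality up to a constant factor and $\asymp$ for the two-sided version.

REMARK 4.3. Suppose that $\Delta(\sqrt\tau)\lesssim\Delta(\tau)$ as $\tau\downarrow0$. Then $\Delta(\tau)$ is bounded below by a negative power of $\log(1/\tau)$. Taking $k=\sqrt n$ shows that $M_n\asymp\Delta(1/n)$ and that $\hat\Phi_n$ is minimax up to a constant.

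Suppose instead that $\Delta(\tau)\lesssim\tau^\rho$. Then $\hat\Phi_n$ attains the rate $n^{-\rho/(2\rho+1)}$ of Drees and Huang (1998) up to a logarithmic factor, without knowledge of $\rho$. This covers continuous marginals, and also the case where one marginal is geometric and the others are continuous.

REMARK 4.4. By (4.1), a polynomial rate is possible if and only if $\Delta(\tau)\lesssim\tau^\kappa$ for some $\kappa>0$. If $\Delta(\tau)\asymp\tau^\kappa$ with $0<\kappa<\rho$, the two sides of (4.1) have different exponents. We have not determined the minimax exponent in that case.

**5. Count data and rounded data.** In this section, constants may depend on the marginals. All upper bounds on risks are attained by the estimators of Sections 3 and 4.

5.1. *Counts.* A negative binomial variable with parameters $r>0$ and $p\in(0,1)$ has probabilities proportional to $\Gamma(i+r)p^i/i!$, $i=0,1,\dots$. The case $r=1$ is the geometric distribution.

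THEOREM 5.1. (a) *Let $F_j$ be negative binomial with parameters $(r_j,p_j)$, and put $\omega_j=-1/\log p_j$. Then (D) holds if and only if no nonzero $k\in\mathbb Z^d$ satisfies*

$$
\sum_jk_j\omega_j=\sum_jk_jr_j\omega_j=0 .
$$

(b) *If the marginals are geometric and, for some $c,\nu>0$, $|k\cdot\omega|\ge c|k|^{-\nu}$ for all nonzero $k\in\mathbb Z^d$, then $M_n\lesssim(\log n)^{-1/\nu}$.*

(c) *Let $F_j$ be Poisson with mean $\lambda_j>0$. Then (D) holds if and only if $\lambda_1,\dots,\lambda_d$ are pairwise distinct. In that case $M_n\lesssim(\log n)^{-1/(2d^2)}\log\log n$.*

(d) *For all Poisson or negative binomial marginals, $M_n\gtrsim(\log n)^{-1/(d-1)}$.*

The hypothesis of (b) holds with $\nu=d-1$ for badly approximable $\omega$, for instance when the $\omega_j$ form a basis of a real number field. It holds with every $\nu>d-1$ for almost every $\omega$; see Cassels (1957). For geometric marginals, the minimax rate is therefore exactly $(\log n)^{-1/(d-1)}$ in the first case, and $(\log n)^{-1/(d-1)+o(1)}$ for almost all parameters. We do not claim that the exponent in (c) is optimal.

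5.2. *Rounding.* Let $Y_1,\dots,Y_d$ have continuous distribution functions, and suppose that we observe

$$
X_j=\lceil Y_j/a_j-z_j\rceil,\qquad a_j>0,\ z_j\in[0,1].
$$

Thus $Y_j$ is recorded on the grid $a_j(\mathbb Z+z_j)$. Assume that for some $s_0\ge0$,

$$
\Pr[Y_j>Q_j(s)]=e^{-s},\qquad s\ge s_0,
$$

where $Q_j$ has a positive derivative $q_j$ and $\log q_j$ is Lipschitz on $[s_0,\infty)$. The value $q_j(s)$ is the reciprocal of the hazard rate of $Y_j$ at $Q_j(s)$. The assumption follows from the von Mises condition, which says that $q_j'/q_j$ converges. Define

$$
V_J(S)=\int_{s_0}^S\prod_{j\in J}\{1\wedge q_j(s)\}\,ds .
$$

By a *random grid* we mean that all the $a_j$ and $z_j$ are independent, with $z_j$ uniform on $[0,1]$ and $a_j$ uniform on $[\bar a_j,2\bar a_j]$ for fixed $\bar a_j>0$. Risks are computed for the realized grid.

THEOREM 5.2. (a) *If $V_{\{1,\dots,d\}}(\infty)=\infty$, then (D) holds for Lebesgue almost every $(a,z)$. Otherwise (D) fails for almost every $(a,z)$.*

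(b) *Suppose that the $q_j$, $j\in J$, are bounded and that $V_J(\infty)=\infty$. Put $v(S)=V_J(S)^{-1/(|J|-1)}$. Then for a random grid and every $x\in S_J$,*

$$
\lim_{A\to\infty}\liminf_{n\to\infty}\Pr\bigl[A^{-1}v(\log n)\le M_n(J,x)\le A\,v(\tfrac12\log n)\bigr]=1 .
$$

In the examples, identifiability refers to almost every grid, and rates are in probability over a random grid.

EXAMPLE 5.3 (Weibull). If $\Pr[Y_j>y]=\exp(-y^\beta)$, then $q_j(s)\asymp s^{1/\beta-1}$. Hence $\Phi$ is identifiable if and only if $\beta\le d/(d-1)$. For $m=|J|$ and $1\le\beta<m/(m-1)$, the minimax rate for $R_J(x)$ is

$$
(\log n)^{-\{1-m(1-1/\beta)\}/(m-1)} .
$$

EXAMPLE 5.4 (Normal). For normal marginals, $q_j(s)\asymp s^{-1/2}$. Hence $V_J(S)\asymp\log S$ if $|J|=2$, whereas $V_J(\infty)<\infty$ if $|J|\ge3$. All bivariate spectral measures are identifiable, and the minimax rate for the tail dependence coefficient $R_{\{1,2\}}(1,1)$ is $1/\log\log n$. The trivariate spectral measure is not identifiable, however fine the grid.

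EXAMPLE 5.5 (Pareto). Let $d=2$ and $Q_j(s)=e^{\gamma_js}$ with $\gamma_j>0$. Consecutive levels of $X_j$ near $\tau$ have a relative gap of order $\tau^{\gamma_j}$. The directions are much closer together. Indeed, Lemma 8.3 below, with $S_1=\log(1/\tau)$, $S_0=S_1-3$ and $\eta=A\tau^{\gamma_1+\gamma_2}$, gives

$$
\Delta_J(x;\tau)=O_p(\tau^\kappa),\qquad \kappa=\rho\wedge(\gamma_1+\gamma_2).
$$

The risk of $\tilde R_J(x)$ is thus $O_p(((\log n)/n)^{\kappa/(2\kappa+1)})$. If $\gamma_1+\gamma_2\ge\rho$, rounding costs at most a logarithmic factor.

**6. Proofs of Theorems 3.1–3.2.**

PROOF OF THEOREM 3.1. A. Let $C_n(u)=n^{-1}\sum_i\mathbf 1(U_{ij}<u_j\text{ for all }j)$, for $u\in[0,1]^d$. The Kullback–Leibler divergence between Bernoulli laws with means $p$ and $q$ is at least $(\sqrt p-\sqrt q)^2$. So Chernoff's bound gives, for each $u$,

$$
\Pr\bigl[|\sqrt{C_n(u)}-\sqrt{C(u)}|>\epsilon_n/2\bigr]\le2e^{-n\epsilon_n^2/4}=2n^{-d-2}.
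$$

Apply this at the $n^d$ points of $\{1/n,\dots,1\}^d$. Both functions are monotone and vanish when a coordinate is zero. On a cube of side $1/n$, the function $\sqrt C$ varies by at most $\sqrt{d/n}\le\epsilon_n/2$. Hence, with probability at least $1-2n^{-2}$,

$$
\sup_{u\in[0,1]^d}|\sqrt{C_n(u)}-\sqrt{C(u)}|\le\epsilon_n . \tag{6.1}
$$

We work on this event. Setting coordinates equal to one shows that (6.1) also covers all marginals of $C$.

B. Fix $J$ and $x\in S_J$, and write $\theta=R_J(x)$. Let $\hat u=\hat u^r$ come from the thresholds $y$. Put $u_j=\bar F_j(y_j)$ and $t=\hat u_\vee\ge\epsilon_n^2$. By (6.1), $u_\vee\le4t$, and

$$
|\hat p^r-C_J(u)|\le3\epsilon_n\sqrt t,\qquad |\hat u_j-u_j|\le3\epsilon_n\sqrt t .
$$

Also $|C_J(u)-R_J(u)|\le u_\vee b(u_\vee)\le4t\,b(4t)$. The Lipschitz property of $R_J$ and (2.4) now yield

$$
|\hat p^r/t-\theta|\le\sigma_r+\beta_r,\qquad\text{where }\beta_r=4b(4\hat u_\vee^r).
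$$

So $\operatorname{dist}(\theta,I_r)\le\beta_r$. The sequence $\beta_r$ is nondecreasing.

We claim that $\operatorname{dist}(\theta,B_r)\le\beta_r$. This holds for $r=0$ with $\beta_0=0$. If $B_{r-1}$ meets $I_r$, the distance from $\theta$ to the intersection is the larger of its distances to the two intervals, and the claim carries over. If $B_{r-1}$ lies to the left of $I_r$, then

$$
\theta-\beta_{r-1}\le\max B_{r-1}<\min I_r\le\theta+\beta_r,
$$

and again it carries over. The remaining case is symmetric.

The sets $B_r$ are nested, and $B_r$ has length at most $2\sigma_r$. Therefore

$$
|\tilde R_J(x)-\theta|\le x_\wedge\wedge\min_{1\le r\le N}(2\sigma_r+\beta_r). \tag{6.2}
$$

C. Let $u\in L_J$ and put $\nu=\epsilon_n/\sqrt{u_\vee}$. If $\delta(x,u)>x_\wedge$ or $\nu>x_\wedge/4$, the expression in braces in (3.1) exceeds $x_\wedge$ and there is nothing to prove. Otherwise $e^{h(x,u)}\le2$ and $u_\wedge\ge u_\vee x_\wedge/2$, so that

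$$
\epsilon_n/\sqrt{u_\wedge}\le\omega:=\nu\sqrt{2/x_\wedge}\le\sqrt2/4 .
$$

Choose $y$ with $\bar F_j(y_j)=u_j$ for $j\in J$. By (6.1), the corresponding vector $\hat u$ satisfies

$$
(1-\omega)^2\le\hat u_j/u_j\le(1+\omega)^2 .
$$

In particular $\hat u_\wedge>0$ and $\epsilon_n^2\le u_\vee/4\le\hat u_\vee\le2u_\vee$. Thus $\hat u=\hat u^r$ for some $r$. Since $(1+\omega)^2/(1-\omega)^2\le1+10\omega$,

$$
\delta(x,\hat u)\le\delta(x,u)+20x_\wedge\omega\le\delta(x,u)+30\nu .
$$

Hence $\sigma_r\le\delta(x,u)+6(d+6)\nu$ and $\beta_r\le4b(8u_\vee)$. Substitution in (6.2) gives (3.1). □

PROOF OF THEOREM 3.2. By the Borel–Cantelli lemma, almost surely (3.1) holds for all large $n$. For $\varepsilon>0$, let $A_{J,\varepsilon}$ be the set of $x\in S_J$ such that $h(x,u)\le\varepsilon$ for some $u\in L_J$ with $u_\vee\le\varepsilon$.

The part of $A_{J,\varepsilon}$ where $x_\wedge\ge\varepsilon$ is totally bounded for $h$. It is therefore within $h$-distance $2\varepsilon$ of a fixed finite set of points $u\in L_J$ with $u_\vee\le\varepsilon$. Use these points in (3.1), and use the bound $x_\wedge$ on the rest of $A_{J,\varepsilon}$. We find that almost surely, for all $\varepsilon>0$,

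$$
\limsup_{n\to\infty}\sup_{x\in A_{J,\varepsilon}}|\tilde R_J(x)-R_J(x)|\le2(e^{2\varepsilon}-1)+4b(8\varepsilon). \tag{6.3}
$$

Let $0<1-F(y)\le t$ and $u_j=\bar F_j(y_j)$. Then $u_\vee\le1-F(y)\le t$. If $u_J$ has a zero coordinate, then $\tilde R_J(u_J)=C_J(u_J)=0$. Otherwise its direction belongs to $A_{J,t}$, and (6.3) gives, uniformly in $y$,

$$
|\tilde R_J(u_J)-C_J(u_J)|\le\{1-F(y)\}\{2(e^{2t}-1)+5b(8t)+o(1)\}.
$$

Since $1-F(y)=\sum_ju_j+\sum_J(-1)^{|J|+1}C_J(u_J)$, the result follows. □

**7. Proofs of Theorems 4.1–4.2.** The lower bounds use perturbations that are confined to a narrow cone. A perturbation must keep the marginals uniform and the measure nonnegative, so we first construct a copula with enough mass in the cone.

Fix $J$ and $x\in S_J$. After relabeling, $J=\{1,\dots,m\}$ and $x_1=1$. For $\eta\in(0,1/8]$ and $u\in(0,\infty)^J$, put

$$
\xi_j(u)=\frac1\eta\log\frac{u_j}{x_ju_1},\qquad \mathcal T=\{u:|\xi_j(u)|\le1,\ j=2,\dots,m\}.
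$$

On $\mathcal T$ we have $h(x,u)\le2\eta$ and $u_1\le u_\vee\le2u_1$. Fix a smooth $\varphi:\mathbb R\to[0,1]$ with support in $[-1,1]$ and $\varphi(0)=1$. For a smooth function $\chi$ on $(0,\infty)$, define

$$
\psi_\chi(u)=\eta x_\wedge u_1\chi(u_1)\prod_{j=2}^m\varphi(\xi_j(u)),\qquad \chi^*(t)=|\chi(t)|+|t\chi'(t)|,
$$

with $\psi_\chi(u)=0$ if a coordinate of $u$ is zero. Let $G$ be the uniform distribution function on $(1/d,1)$.

LEMMA 7.1. *There are a constant $\kappa_0=\kappa_0(d)>0$ and a copula $C^0$ satisfying (2.2), with $b(1/d)=0$, for which the following holds. If $\chi$ is constant near zero, vanishes on $[1/(2d),\infty)$ and satisfies $\chi^*\le\kappa_0$, then*

$$
C^\chi(u)=C^0(u)+\psi_\chi(u_J)\prod_{j\notin J}G(u_j) \tag{7.1}
$$

*is a copula. It has a density $1+f_\chi$ with respect to $C^0$, where $f_\chi$ is linear in $\chi$ and $|f_\chi(u)|\le\chi^*(u_1)/(2\kappa_0)$.*

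PROOF. Let $\Lambda_*$ be the measure on $(0,\infty]^d$ under which $u_j=\infty$ for $j\notin J$ and $u_J$ has density

$$
\lambda_*(u_J)=\frac{x_\wedge}2\,\mathbf 1(u_J\in\mathcal T)\prod_{j=2}^m\frac1{2\eta u_j}.
$$

Equivalently, $u_1$ has intensity $x_\wedge/2$, and $u_j=x_ju_1e^{\eta\xi_j}$ with independent $\xi_j$ uniform on $[-1,1]$. Hence $\Lambda_*$ is homogeneous of degree one, and $\Lambda_*\{u_j\le s\}=c_js$ with $0\le c_j\le e^\eta/2\le1$. For each $j$, add $1-c_j$ times Lebesgue measure on the line where all the other coordinates are infinite. The result $\Lambda$ is homogeneous, and $\Lambda\{u_j\le s\}=s$.

Restrict $\Lambda$ to $\{u_\wedge\le1/d\}$, a set of mass at most one. Replace each coordinate that exceeds $1/d$ by an independent variable with distribution function $G$. Spread the missing mass uniformly over $(1/d,1)^d$. This defines a copula $C^0$. For every index set $I$ and every $u\in[0,1/d]^I$,

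$$
C^0_I(u)=\Lambda\{w:w_j\le u_j,\ j\in I\}.
$$

The right side is homogeneous in $u$, so (2.2) holds and $b(1/d)=0$.

Next,

$$
\partial_2\cdots\partial_m\psi_\chi(u)=\eta x_\wedge u_1\chi(u_1)\prod_{j=2}^m\frac{\varphi'(\xi_j(u))}{\eta u_j}.
$$

Since $\partial_1\xi_j=-1/(\eta u_1)$, one more differentiation gives

$$
|\partial_1\cdots\partial_m\psi_\chi(u)|\le\frac{\chi^*(u_1)}{2\kappa_0}\,\lambda_*(u) \tag{7.2}
$$

for a suitable $\kappa_0=\kappa_0(d)$. This derivative vanishes outside $\mathcal T\cap(0,1/d]^J$ and is integrable. Integrating first over $u_2,\dots,u_m$ and then over $u_1$ shows that its distribution function is $\psi_\chi$.

By construction, $C^0$ dominates the product of $\lambda_*(u_J)\,du_J$ on $(0,1/d]^J$ and the measures $dG(u_j)$, $j\notin J$. So (7.2) gives the assertion on $f_\chi$, and $C^\chi$ is a nonnegative measure. Finally, $\psi_\chi(u_J)=0$ if some coordinate of $u_J$ equals one. Since $m\ge2$, the univariate marginals of $C^\chi$ are those of $C^0$. □

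PROOF OF THEOREM 4.2. A. We begin with the upper bounds. Put $e_n=\max_J\sup_{S_J}|\tilde R_J-R_J|$. We claim that, for every $C$ satisfying (2.2),

$$
\|\hat\Phi_n-\Phi\|\le2e_n+2d/n . \tag{7.3}
$$

For $w$ in the simplex, the polytope

$$
\Bigl\{v:\lfloor nw_j\rfloor\le v_j\le\lceil nw_j\rceil,\ \sum_jv_j=n\Bigr\}
$$

has integer vertices. So $w$ is a convex combination of points of the simplex in $n^{-1}\mathbb Z^d$, each within $1/n$ of $w$ in every coordinate. Splitting the mass of $\Phi$ accordingly preserves the moment constraints. Since $\Phi$ has mass $d$, it changes each $R_J$ by at most $d/n$ on $S_J$.

The value of the linear program is thus at most $e_n+d/n$. Hence the tail copulas of $\hat\Phi_n$ and $\Phi$ differ by at most $2e_n+d/n$ on $S_J\cap n^{-1}\mathbb Z^J$. Rounding $x\in S_J$ up to this grid increases each of them by an amount in $[0,d/n]$. This proves (7.3).

Since $b\le1$, on $\mathcal C$ we have $b(t)\le(K\vee d^\rho)t^\rho$ for all $t>0$. All losses are at most one. The upper bounds in (4.1) and (4.2) now follow from Theorem 3.1 and (7.3).

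B. For the lower bounds it suffices to treat (4.2), because $M_n\ge M_n(J,x)$. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to one on $(0,1/2]$ and to zero on $[1,\infty)$. Let $\kappa>0$ be a small constant depending only on $d$, $\rho$ and $K$. For $r\in(0,1]$ and $\alpha\in(0,\kappa]$, put

$$
t_1=\frac{(r/2)^{1/\rho}}{2d},\qquad\chi(t)=\alpha\chi_0(t/t_1),\qquad g=\alpha\eta x_\wedge .
$$

For $\kappa$ small, $\chi^*\le\kappa_0\alpha/\kappa$, and Lemma 7.1 applies.

By (7.1), $C_I^\chi=C_I^0$ on $[0,1/d]^I$ for $I\ne J$, while $C_J^\chi=C_J^0+\psi_\chi$. Hence $C^\chi$ satisfies (2.2), and its value of $R_J(x)$ exceeds that of $C^0$ by $g$. Its bias function satisfies

$$
b(t)\le g\,\mathbf 1(t>t_1/2),\qquad t\le1/d .
$$

In both applications below, $g\le\kappa r/8$. For $\kappa$ small this is at most $K(t_1/2)^\rho$, so that $C^\chi\in\mathcal C$.

If the laws of the sample under $C^0$ and $C^\chi$ are at total variation distance at most $3/4$, then Le Cam's two-point inequality gives

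$$
M_n(J,x)\ge g/8. \tag{7.4}
$$

B.1. Let $\tau\in\{0,1/n\}$ and suppose that $r:=\Delta_J(x;\tau)>0$. Take $\eta=r/(8x_\wedge)$ and $\alpha=\kappa$, so that $g=\kappa r/8$. If $u\in L_J\cap\mathcal T$ and $u_1<t_1$, then

$$
\delta(x,u)+u_\vee^\rho\le3\eta x_\wedge+(2t_1)^\rho<r .
$$

By the definition of $r$, this forces $u_\vee<\tau$.

If $\tau=0$, it follows that $\psi_\chi$ vanishes on $L_J$. Then $C^0$ and $C^\chi$ give the same law to $X$, which proves the last assertion of the theorem.

If $\tau=1/n$, put $\tilde\chi(t)=\chi(t)\{1-\chi_0(t/(2\tau))\}$. For $\kappa$ small, independently of $\tau$ and $t_1$, Lemma 7.1 applies to $\tilde\chi$ too. Since $\tilde\chi=0$ on $(0,\tau]$, the function $\psi_{\tilde\chi}$ vanishes on $L_J$. So $C^{\tilde\chi}$ and $C^0$ give the same law to $X$.

On the other hand, $|f_\chi-f_{\tilde\chi}|\le\mathbf 1(u_1\le2\tau)$. Hence $C^\chi$ and $C^{\tilde\chi}$ are at total variation distance at most $1/n$. For the samples, the distance is at most $1-(1-1/n)^n\le3/4$. By (7.4),

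$$
M_n(J,x)\ge\kappa\Delta_J(x;1/n)/64 .
$$

B.2. Now take $r=n^{-\rho/(2\rho+1)}$, $\eta=1/8$ and $\alpha=\kappa r$, so that $g=\kappa rx_\wedge/8$. Then $|f_\chi|\le r\mathbf 1(u_1\le t_1)$, and

$$
\int f_\chi^2\,dC^0\le r^{2+1/\rho}=1/n .
$$

The Kullback–Leibler divergence between the two samples is therefore at most one. By Pinsker's inequality, their total variation distance is at most $2^{-1/2}<3/4$. So (7.4) gives the second term of the lower bound. □

PROOF OF THEOREM 4.1. Under (D), $A_{J,\varepsilon}=S_J$ for all $J$ and $\varepsilon$. Thus (6.3) and (7.3) show that (i) implies (iv). Clearly (iv) implies (iii), and (iii) implies (ii). If (D) fails, then $\Delta_J(x;0)>0$ for $J=\{1,\dots,d\}$ and some $x\in S_J$. The last assertion of Theorem 4.2 then shows that (ii) fails. □

**8. Proofs of Theorems 5.1–5.2.** The first lemma is a form of the classical transference principle; see Cassels (1957), Chapter V. We include a standard Fourier proof.

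LEMMA 8.1. *There is $N=N(d)$ with the following property. Let $\theta,T>0$ and $\omega\in\mathbb R^d$. Suppose that $|k\cdot\omega|>N/T$ for all $k\in\mathbb Z^d$ with $0<|k|\le N/\theta$. Then for every $y\in\mathbb R^d$ there are $t\in(-T,T)$ and $i\in\mathbb Z^d$ with $|y+t\omega-i|<\theta$.*

PROOF. Take a nonzero Schwartz function $f_0$ on $\mathbb R^{d+1}$ with compactly supported Fourier transform. After a dilation of $f_0$, the function $f(w)=(1-|w|^2)|f_0(w)|^2$ has a positive integral. Its Fourier transform $\hat f$ is supported by a ball of some radius $N$. By Poisson summation,

$$
\sum_{i\in\mathbb Z^d}\int_{\mathbb R} f\Bigl(\frac{y+t\omega-i}\theta,\frac tT\Bigr)dt
=\theta^dT\sum_{k\in\mathbb Z^d}\hat f(\theta k,-Tk\cdot\omega)e^{2\pi\sqrt{-1}\,k\cdot y}.
$$

Only $k=0$ contributes on the right, so the sum is positive. But $f$ is positive only in the open unit ball. □

For Poisson marginals we will apply Lemma 8.1 to a tangent of a slowly turning curve. The next lemma provides a suitable tangent, by an argument familiar from Diophantine approximation on nondegenerate curves [Pyartli (1969)].

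Put $G_j(v)=v\log(v/(e\lambda_j))$, and let $v_j(s)$ be its inverse for large arguments.

LEMMA 8.2. *Let $\lambda_1,\dots,\lambda_d$ be distinct. For large $S$, put $\theta=S^{-1/(2d^2)}$ and $T=\theta\sqrt S$. Then there is $s_*\in[S/e,S]$ such that $\omega=(v_j'(s_*))_j$ satisfies the hypothesis of Lemma 8.1.*

PROOF. Put $g_j(\sigma)=v_j'(e^\sigma)=1/\log(v_j(e^\sigma)/\lambda_j)$. By scaling, $g_j(\sigma)=g(\sigma-\log\lambda_j)$, where $g$ corresponds to mean one. Direct calculation gives

$$
g'=-g^2(1-g),\qquad g(\sigma)\sim1/\sigma\quad\text{as }\sigma\to\infty .
$$

By the mean value theorem, $|g_i(\sigma)-g_j(\sigma)|\asymp\sigma^{-2}$ for $i\ne j$.

By induction, $g^{(l)}=P_l(g)$ for a polynomial $P_l$ whose term of lowest degree is $(-1)^ll!\,g^{l+1}$. The Wronskian $W=\det(P_l(g_j))_{0\le l<d,\,1\le j\le d}$ is an alternating polynomial in $g_1,\dots,g_d$, divisible by $\prod_jg_j$. So it equals

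$$
\prod_jg_j\prod_{i<j}(g_j-g_i)
$$

times a polynomial. Comparing terms of lowest degree shows that this polynomial has constant term $\pm\prod_{l<d}l!\ne0$. Hence $|W(\sigma)|\asymp\sigma^{-d^2}$.

The derivatives of the $g_j$ up to order $d$ are bounded. By Cramer's rule, uniformly over unit vectors $w$, the function $f=\sum_jw_jg_j$ satisfies

$$
\max_{0\le l<d}|f^{(l)}(\sigma)|\gtrsim\sigma^{-d^2}.
$$

Put $\sigma_0=\log S$. We can cut $[\sigma_0-1,\sigma_0]$ into $O(\sigma_0^{d^2})$ intervals, on each of which one derivative of order $l<d$ satisfies $|f^{(l)}|\ge A$, where $A\asymp\sigma_0^{-d^2}$.

We use the standard sublevel set estimate: if $l\ge1$ and $|f^{(l)}|\ge A$ on an interval, then the part of that interval where $|f|\le\gamma$ has measure at most $c_l(\gamma/A)^{1/l}$ [Carbery, Christ and Wright (1999), Section 2]. Take $\gamma=N/T=N\theta^{d^2-1}$. For large $S$ we have $\gamma<A$, so the intervals with $l=0$ contribute nothing. In total,

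$$
\bigl|\{\sigma\in[\sigma_0-1,\sigma_0]:|f(\sigma)|\le\gamma\}\bigr|\lesssim\sigma_0^{2d^2}\gamma^{1/(d-1)}\lesssim\sigma_0^{2d^2}\theta^{d+1}.
$$

Apply this with $w=k/|k|$ for the $O(\theta^{-d})$ integer vectors with $0<|k|\le N/\theta$. The union of the exceptional sets has measure $O(\sigma_0^{2d^2}\theta)=o(1)$. Choose $\log s_*$ outside it. □

PROOF OF THEOREM 5.1. Write $H_j(i)=-\log\Pr[X_j\ge i]$, so that $L_j=\{e^{-H_j(i)}:i\ge0\}$. Directions are parametrized by $x_j=e^{-\zeta_j}$.

For (b) and (c) we use the following consequence of the definition of $\Delta$. Let $\theta'\in(0,1)$. Suppose that for every $\zeta\in[0,\log(1/\theta')]^d$ there are a real number $s$ and nonnegative integers $i_j$ with

$$
\tfrac1{12}\log n\le s\le\tfrac12\log n-1,\qquad\max_j|H_j(i_j)-s-\zeta_j|\le\theta'. \tag{8.1}
$$

Then $\Delta(n^{-1/2})\lesssim\theta'+n^{-\rho/12}$. Indeed, if $x\in S_J$ has $x_\wedge<\theta'$, the bound is trivial. Otherwise extend $x$ by ones and take $u_j=e^{-H_j(i_j)}$, $j\in J$. The risk bounds then follow from (4.1) with $k=\sqrt n$.

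(a) For certain constants $\kappa_j$,

$$
H_j(i)=i/\omega_j-(r_j-1)\log i+\kappa_j+o(1),\qquad i\to\infty .
$$

Condition (D) says that for every $\zeta\in\mathbb R^d$ we can have $H_j(i_j)=s+\zeta_j+o(1)$ for all $j$, along a sequence $s\to\infty$. With $\beta_j=(r_j-1)\omega_j$ and certain constants $\kappa_j'$, this relation is equivalent to

$$
i_j=\omega_js+\beta_j\log s+\omega_j\zeta_j+\kappa_j'+o(1).
$$

So (D) holds if and only if every point of $\mathbb R^d/\mathbb Z^d$ is a limit point of the curve $\omega e^\sigma+\beta\sigma$ as $\sigma\to\infty$.

If $k\cdot\omega=k\cdot\beta=0$ for a nonzero $k\in\mathbb Z^d$, the curve lies in a proper closed subgroup, and (D) fails. Otherwise, for each nonzero $k\in\mathbb Z^d$, the integral

$$
\int_0^S\exp\{2\pi\sqrt{-1}\,(k\cdot\omega\,e^\sigma+k\cdot\beta\,\sigma)\}\,d\sigma
$$

is bounded in $S$. This is immediate if $k\cdot\omega=0$ and follows by integration by parts if $k\cdot\omega\ne0$. By Weyl's criterion the curve is equidistributed, and (D) holds.

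(b) Here $H_j(i)=i/\omega_j$. Take $T=\frac18\log n$ and $\theta=AT^{-1/\nu}$. For a large constant $A$, the hypothesis of Lemma 8.1 holds. Apply the lemma with $y_j=\omega_j(2T+\zeta_j)$. For large $n$ we obtain (8.1), with $s=2T+t$ and $\theta'\asymp(\log n)^{-1/\nu}$.

(c) The ratio of consecutive Poisson levels tends to zero. So if $\lambda_i=\lambda_j$ for some $i\ne j$, the ratio $u_i/u_j$ cannot approach 2 as $u\to0$, and (D) fails.

Suppose that the means are distinct. Since $\Pr[X_j\ge i]=\Pr[X_j=i]\{1+O(1/i)\}$, Stirling's formula gives

$$
H_j(i)=G_j(i+\tfrac12)+\kappa_j+O(1/i) \tag{8.2}
$$

for certain constants $\kappa_j$. Take $S=\frac14\log n$, and let $\theta$, $T$, $s_*$ and $\omega$ be as in Lemma 8.2. Given $\zeta\in[0,\log(1/\theta)]^d$, apply Lemma 8.1 with

$$
y_j=v_j(s_*)+(\zeta_j-\kappa_j)\omega_j-\tfrac12 .
$$

The resulting $t$ satisfies $|t+\zeta_j-\kappa_j|\le2T=o(S)$ for large $n$. Since $v_j''(s)=O(1/s)$ and $T^2/S=\theta^2$, Taylor's formula gives

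$$
v_j(s_*+t+\zeta_j-\kappa_j)=i_j+\tfrac12+O(\theta).
$$

Here $i_j\asymp S/\log S$, and $G_j'=O(\log S)$ near $i_j$. By (8.2), uniformly in $\zeta$,

$$
H_j(i_j)=s_*+t+\zeta_j+O(\theta\log S).
$$

Since $1/(4e)>1/12$, for large $n$ this is (8.1), with $s=s_*+t$ and $\theta'\asymp\theta\log S$. The risk bound follows. Also $\Delta(n^{-1/2})\to0$, which implies (D).

(d) For these marginals, the number of levels in $[t/2,t]$ is bounded uniformly in $t$. Suppose that $\Delta(1/n)<r\le1/2$. Then every $x\in\{1\}\times[1/2,1]^{d-1}$ satisfies $\delta(x,u)<r$ for some $u\in L_1\times\dots\times L_d$ with $u_\vee\ge1/n$.

For such a pair, $e^{h(x,u)}\le1+2r$, so the coordinates of $u$ are within a factor four of each other. There are $O(\log n)$ such points $u$. Each of them serves a set of $x$ of $(d-1)$-dimensional volume $O(r^{d-1})$. Hence $r^{d-1}\log n\gtrsim1$, and (4.1) completes the proof. □

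We turn to rounded data. The next lemma uses the second moment method of metric number theory; see Harman (1998). Its constants may depend on $x$, the $\bar a_j$ and the $Q_j$, but not on $\eta$, $S_0$ or $S_1$.

LEMMA 8.3. *Fix $J$ and $x\in S_J$. Let $0<\eta\le1$, $S_0\ge s_0+2$ and $S_0+3\le S_1\le\infty$. For a random grid, let $\mathcal E$ be the event that some $u\in L_J$ satisfies $h(x,u)\le\eta$ and $S_0\le-\log u_\vee\le S_1$. Put*

$$
\mu=\frac1\eta\int_{S_0}^{S_1}\prod_{j\in J}\{1\wedge\eta q_j(s)\}\,ds .
$$

*Then $\Pr(\mathcal E)\lesssim\mu$. If $S_1<\infty$, then also $1-\Pr(\mathcal E)\lesssim\mu^{-1}\log(2+\mu)$.*

PROOF. A. For $s>s_0$, the level $e^{-s}$ belongs to $L_j$ if and only if $Q_j(s)$ lies on the $j$th grid. Put $\zeta_j=-\log x_j$ and write $u_j=x_je^{-\sigma_j}$. Then $h(x,u)=\sigma_\vee-\sigma_\wedge$ and $\sigma_\wedge\le-\log u_\vee\le\sigma_\vee$.

For integers $i$ with $i\eta\ge s_0$, define

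$$
I_{ij}=Q_j\bigl([i\eta+\zeta_j,(i+1)\eta+\zeta_j)\bigr).
$$

For fixed $j$ these intervals are disjoint. Since $\log q_j$ is Lipschitz, their lengths satisfy $|I_{ij}|\asymp\eta q_j(i\eta)$. For the same reason, the sums over $i$ below are comparable to the integral defining $\mu$.

On $\mathcal E$ there is an $i$ with $S_0-2\eta<i\eta\le S_1$ such that, for every $j\in J$, the interval $I_{ij}\cup I_{i+1,j}$ meets the $j$th grid. For given $i$ this has probability $\lesssim\prod_{j\in J}\{1\wedge\eta q_j(i\eta)\}$. Summing over $i$ proves the first assertion.

B. Now consider only those $i$ with $[i\eta,(i+1)\eta]\subset[S_0,S_1]$. Choose an interval $I'_{ij}\subset I_{ij}$ of length $l_{ij}=|I_{ij}|\wedge(\bar a_j/2)$. It contains at most one grid point. Put

$$
Z_i=\prod_{j\in J}a_j\mathbf 1(I'_{ij}\text{ meets the $j$th grid}),\qquad\pi_i=\prod_{j\in J}l_{ij}.
$$

Then $EZ_i=\pi_i$, $EZ_i^2\lesssim\pi_i$ and $\sum_i\pi_i\asymp\mu$. If $\sum_iZ_i>0$, then $\mathcal E$ occurs.

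To bound the covariances, fix a coordinate and drop its index. Let $I$ and $I'$ be two of the shortened intervals, with $I$ to the left of $I'$. Given $a$, the probability that both meet the grid is

$$
\frac1a\int_I\sum_{r\ge1}\mathbf 1(y+ra\in I')\,dy .
$$

Multiply by $a^2$, average over $a$ and substitute $y'=y+ra$. This gives

$$
E[a^2\mathbf 1(\text{both meet the grid})]=\int_I\int_{I'}g\Bigl(\frac{y'-y}{\bar a}\Bigr)dy'\,dy,\qquad g(w)=w\sum_{w/2\le r\le w}r^{-2}.
$$

We have $g(w)=0$ for $w<1$. For $w\ge1$, comparison with an integral gives $g(w)\le1+4/w$. Let $d_j(i,i')$ be the distance between $I'_{ij}$ and $I'_{i'j}$. By independence of the grids, for $i\ne i'$,

$$
EZ_iZ_{i'}-\pi_i\pi_{i'}\lesssim\pi_i\pi_{i'}\sum_{j\in J}\frac1{1+d_j(i,i')}.
$$

Fix $i$ and $j$. We have $\pi_{i'}\lesssim l_{i'j}$, and the intervals $I'_{i'j}$ are disjoint and of bounded length. So the sum of $\pi_{i'}$ over those $i'$ with $d_j(i,i')\le M$ is $\lesssim(1+M)\wedge\mu$. A dyadic decomposition yields

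$$
\sum_{i'}\frac{\pi_{i'}}{1+d_j(i,i')}\lesssim\sum_{l\ge0}2^{-l}(2^l\wedge\mu)\lesssim\log(2+\mu).
$$

Hence $\operatorname{Var}(\sum_iZ_i)\lesssim\mu\log(2+\mu)$. Chebyshev's inequality gives the second assertion. □

PROOF OF THEOREM 5.2. (a) Countably many boxes $\prod_j[\bar a_j,2\bar a_j]$ cover $(0,\infty)^d$, so it suffices to consider a random grid. Take $J=\{1,\dots,d\}$.

Suppose that $V_J(\infty)=\infty$. For fixed $x$, $\eta$ and $S_0$,

$$
\mu\ge\eta^{d-1}\{V_J(S_1)-V_J(S_0)\}\to\infty,\qquad S_1\to\infty .
$$

By Lemma 8.3, the event $\mathcal E$ with $S_1=\infty$ has probability one. This holds simultaneously for all rational $x$ and $\eta$ and all integers $S_0\ge s_0+2$. Condition (D) follows.

Suppose that $V_J(\infty)<\infty$. Take $x=(1,\dots,1)$, $\eta=1$ and $S_1=\infty$. Condition (D) implies $\mathcal E$ for every $S_0$. But $\Pr(\mathcal E)\lesssim V_J(\infty)-V_J(S_0)\to0$ as $S_0\to\infty$.

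(b) Put $m=|J|$. Since the $q_j$ are bounded,

$$
\mu\asymp\eta^{m-1}\{V_J(S_1)-V_J(S_0)\}.
$$

For the lower bound, take $\eta=v(\log n)/A$, $S_0=s_0+2$ and $S_1=\log n$. Since $\eta\to0$, for large $n$ the inequality $\Delta_J(x;1/n)<x_\wedge\eta$ implies $\mathcal E$. By Lemma 8.3, this has probability $\lesssim A^{1-m}$. On the complement, (4.2) gives $M_n(J,x)\ge cx_\wedge v(\log n)/A$.

For the upper bound, take

$$
S_1=\tfrac12\log n,\qquad S_0=\rho^{-1}\log\{1/v(S_1)\},\qquad\eta=Av(S_1).
$$

Since $V_J(S)\le S$, we have $S_0=o(S_1)$ and $V_J(S_0)=o(V_J(S_1))$. So for large $n$, Lemma 8.3 applies with $\mu\asymp A^{m-1}$. The probability of $\mathcal E$ is therefore arbitrarily close to one when $A$ is large. On $\mathcal E$,

$$
\Delta_J(x;n^{-1/2})\le2\eta+e^{-\rho S_0}=(2A+1)v(S_1).
$$

Finally, take $k=\sqrt n$ in (4.2). The term $\sqrt{(\log n)/k}$ is negligible, because $v(S_1)\ge1/S_1$ for large $n$. □
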